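# Residual Side Jump in the Jittery Quantum Boomerang Effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the final transverse position of a spin-polarized wave packet launched in a disordered Rashba two-dimensional electron gas. Dornelas and Ferreira recently concluded that it vanishes at every disorder strength. We prove that it does not. For strong on-site disorder of width $W$, the longitudinal return is exact, but the packet keeps a time-averaged transverse displacement $-(\pi^2/3)\,\alpha^2\sin(k_0a)/(aW^2)$, up to a rigorously bounded error. Here $\alpha$ is the Rashba coupling, $k_0$ the initial momentum, and $a$ the lattice spacing. We also obtain the approach to this value in closed form: the packet retraces three quarters of its initial transverse excursion, independently of the shape of the disorder distribution. For any disorder without ballistic transport, we derive an exact sum rule that ties the energy-resolved displacement to the equilibrium spin current and forbids a complete return at all energies. At weak disorder, a ladder calculation for the continuum model gives a complete return only when both helicity components lie above the band crossing.

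## I. Introduction

Anderson localization [1] leaves a striking trace in wave-packet dynamics. After a packet is launched, its disorder-averaged center of mass turns around and comes back to the starting point. This quantum boomerang effect (QBE) was predicted in Ref. [2] and has been seen with cold atoms and with light [3,4]. It follows from localization together with an antiunitary symmetry that reverses the coordinate in question [5,6]. That argument does not constrain the transverse coordinate. Indeed, Noronha and Macrì found numerically that the transverse return is incomplete in a magnetic field [6].

Rashba spin-orbit coupling (SOC) deflects a packet without breaking time reversal. In a clean two-dimensional electron gas (2DEG), it produces a ballistic side jump of size $1/2k_0$ [7]. Scalar disorder, however, cancels the spin Hall conductivity [8–10], even below the band crossing, where the dressed velocity remains spin dependent [11,12]. The Rashba 2DEG also carries a spin current in equilibrium [13,14], and its spin and momentum relaxation have been studied diagrammatically in the time domain [15].

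Recently, Dornelas and Ferreira [16] joined these two subjects. For a packet with momentum along $x$ and spin along $z$, they reported a *jittery* QBE, with a partial return along $x$ and a complete return along $y$ at all disorder strengths. Their evidence consists of simulations and of a weak-disorder kinetic equation whose collision term is expanded to lowest order in the SOC. At strong disorder, they assume that a relation obtained from this equation remains approximately valid.

In this paper we calculate the transverse displacement without that assumption and show that the return is incomplete. Our main result is an asymptotic formula for strong disorder, with an error bound that is uniform up to infinite averaging time. Its proof uses spectral averaging [17] and fractional moments [18,19] to control an expansion in small clusters, in the spirit of the virial expansion for almost diagonal random matrices [20]. A second exact result is a sum rule, which rests on the spin equation of motion used in Refs. [9,10]. We begin with the weak-disorder limit, which is the only part of the paper that is perturbative rather than proved.

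## II. Lattice model

We take $H=H_0+V$ on the infinite square lattice, with $\hbar=a=1$ unless units are shown. Up to a constant, the nearest-neighbor discretization of $k^2/2m+\alpha(\sigma_xk_y-\sigma_yk_x)$ is

$$
H_0=-2t_0(\cos k_x+\cos k_y)+2\lambda(\sigma_x\sin k_y-\sigma_y\sin k_x), \tag{1}
$$

with $t_0=1/2m>0$ and $\lambda=\alpha/2>0$. Writing $t_0=J\cos\theta$ and $\lambda=J\sin\theta$, the hopping along a unit vector $\mathbf e$ is

$$
H(\mathbf r,\mathbf r+\mathbf e)=-JU_{\mathbf e},\qquad U_{\pm\hat x}=e^{\mp i\theta\sigma_y},\qquad U_{\pm\hat y}=e^{\pm i\theta\sigma_x}. \tag{2}
$$

The scalar potentials $V_{\mathbf r}$ are independent, with density $\rho(V)=p(V/W)/W$. The fixed shape $p$ is even, has support $[-\frac12,\frac12]$, and is Lipschitz on that interval. The box distribution of Ref. [16] is $p=1$.

The initial state is

$$
\psi_0(\mathbf r)=\chi(\mathbf r)\,e^{i\mathbf k_0\cdot\mathbf r}\,|\!\uparrow\rangle, \tag{3}
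$$

where $\chi\propto e^{-(x^2+y^2)/4\gamma^2}$ is normalized. We take $\mathbf k_0=(k_0,0)$, except in Sec. V. The envelope enters only through $c(\mathbf r)=\sum_{\mathbf r'}\chi(\mathbf r')\chi(\mathbf r'+\mathbf r)$, which lies in $(0,1]$. The values $c_1=c(\hat x)$ and $c_2=c(\hat x+\hat y)$ tend to $1$ for $\gamma\gg a$.

An overline denotes the disorder average, and $\langle\mathcal O(t)\rangle=\overline{\langle\psi(t)|\mathcal O|\psi(t)\rangle}$. As in the usual diagonal-ensemble description of the QBE, we define final values by a time average,

$$
\langle\mathcal O\rangle_\eta=2\eta\int_0^\infty e^{-2\eta t}\langle\mathcal O(t)\rangle\,dt,\qquad \langle\mathcal O(\infty)\rangle=\lim_{\eta\to0}\langle\mathcal O\rangle_\eta. \tag{4}
$$

Physically, $\langle y\rangle_\eta$ is the mean position at which a carrier of lifetime $1/2\eta$ is detected. If $\langle y(t)\rangle$ tends to zero, so does $\langle y\rangle_\eta$. A nonzero $\langle y(\infty)\rangle$ therefore rules out the transverse return.

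## III. Weak disorder: threshold for the transverse return

In the continuum, the packet is a superposition of two helicity states with energies $E_\pm=k_0^2/2m\pm\alpha k_0$. For white-noise disorder, the ladder diagrams replace $\alpha$ in the velocity by a dressed coupling $\tilde\alpha(E)$. It vanishes above the band crossing at $E=0$ and equals $-2E/m\alpha$ below it [8,11,12]. Appendix A shows that a wide packet then stops at

$$
\langle y(\infty)\rangle\simeq-\frac{\tilde\alpha(E_+)+\tilde\alpha(E_-)}{4\alpha k_0}. \tag{5}
$$

Setting $\tilde\alpha=\alpha$ recovers the ballistic side jump. With the dressed coupling and $\ell_{\rm SO}=1/m\alpha$, we find

$$
\langle y(\infty)\rangle\simeq
\begin{cases}
-\dfrac{\ell_{\rm SO}}{2}\Big(1-\dfrac{k_0\ell_{\rm SO}}{2}\Big), & 0<k_0\ell_{\rm SO}<2,\\[2mm]
0, & k_0\ell_{\rm SO}>2.
\end{cases} \tag{6}
$$

Equation (6) contains all orders in $\alpha$ but only the leading order in the scattering rate $1/\tau$, and it neglects localization corrections. It requires $1/\tau$ to be small compared with $\alpha k_0$ and with the distance of $E_-$ from the band bottom and from the crossing.

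The parameters of Ref. [16] give $k_0\ell_{\rm SO}\approx8$, so Eq. (6) agrees with the return seen there. A slower packet instead keeps a side jump of order $\ell_{\rm SO}$, independent of $\tau$.

## IV. Strong disorder: residual side jump

Let $\delta=J/W$ and fix any exponent $s\in(\frac23,1)$. In Appendix B we prove that there are constants $C$ and $\delta_0>0$, depending only on $s$ and $p$, such that for all $\delta\le\delta_0$ and all $\eta>0$,

$$
\boxed{\ \Big|\langle y\rangle_\eta+\pi^2\alpha^2c_2\sin k_0\,\Big[\frac13+\Phi\Big]\int\rho^3\,dV\Big|\le C\Big(1+\frac\eta J\Big)\delta^{3s}.\ } \tag{7}
$$

The crossover function is

$$
\Phi=\frac2\pi(1-z)\,\mathsf K(z),\qquad z=\frac{J^2}{J^2+\eta^2}, \tag{8}
$$

where $\mathsf K$ is the complete elliptic integral of the first kind with modulus $z$. It falls monotonically from $1$ at $\eta\gg J$ to $0$ at $\eta=0$. Since $\int\rho^3\propto W^{-2}$ and $3s>2$, the error is subleading, uniformly as $\eta\to0$.

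Appendix C shows that the limits in Eq. (4) exist for both coordinates when $\delta\le\delta_0$. For the box distribution, with units restored, they are

$$
\langle x(\infty)\rangle=0,\qquad
\langle y(\infty)\rangle=-\frac{\pi^2}{3}\,\frac{\alpha^2}{aW^2}\,c_2\sin(k_0a)+O(a\,\delta^{3s}). \tag{9}
$$

The first equality follows from the symmetry argument of Refs. [2,6,16]. It is exact at finite $W$, so the limit $W\to\infty$ invoked in Ref. [16] is not needed. The second shows that, whenever $\alpha\sin k_0a\neq0$, **the transverse return fails for all sufficiently large $W$**.

Equation (7) also tells us how much of the excursion is recovered. For averaging times between $1/W$ and $1/J$, the displacement sits on a plateau with $\Phi\simeq1$. Taking $\eta=\sqrt{JW}$ and $s>5/6$ gives

$$
\lim_{W\to\infty}\frac{\langle y(\infty)\rangle}{\langle y\rangle_{\eta=\sqrt{JW}}}=\frac14 . \tag{10}
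$$

The packet thus comes back three quarters of the way. This fraction is independent of $\alpha$, $k_0$, $\gamma$, and the shape $p$, provided $\alpha\sin k_0a\ne0$.

The proof identifies the mechanism. The leading term comes from two waves that reach one site along perpendicular bonds. Their interference involves $U_{\hat x}^\dagger U_{\hat y}$, which contains $i\sigma_z\sin^2\theta$ because the two spin rotations do not commute. Three-site interference plays a similar role in the Hall and spin Hall effects of phonon-assisted hopping [21].

On the plateau, a site of energy $E$ contributes with weight

$$
h(E)^2+\pi^2\rho(E)^2,\qquad h(E)=\mathrm P\!\!\int\frac{\rho(V)\,dV}{V-E}. \tag{11}
$$

The second term describes resonant hopping and is undone on the time scale $1/J$. The first describes virtual hopping and survives. The ratio $1/4$ then follows from the identity $\int\rho h^2=(\pi^2/3)\int\rho^3$.

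The residual shift is easy to miss. Extrapolating Eq. (9) to the values $\alpha=10$ meV nm, $k_0=25\ \mu\mathrm m^{-1}$, and $W=9$ meV of Ref. [16] gives about $0.1$ nm, against a ballistic side jump of $20$ nm. This is only an order-of-magnitude estimate, since we have not shown that those parameters lie in the asymptotic regime.

## V. Arbitrary disorder: spin-current sum rule

To connect the two regimes, we let the detector select energies through a smooth real filter $f=f(H)$. The detection probability and the corresponding first moment of the position are

$$
P_f(\mathbf k_0)=\overline{\|f\psi_0\|^2},\qquad Y_f(\mathbf k_0,t)=\overline{\langle\psi(t)|f\,y\,f|\psi(t)\rangle}. \tag{12}
$$

We write $\int_{\mathbf k_0}$ for the Brillouin-zone average and $\langle\!\langle A\rangle\!\rangle=\frac12\overline{\operatorname{tr}A(\mathbf 0,\mathbf 0)}$ for the trace per site and spin. The velocity is $v_y=i[H,y]$, and the spin current is

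$$
j=\tfrac12\{\sigma_x,v_y\}=2t_0\sigma_x\sin k_y+2\lambda\cos k_y . \tag{13}
$$

Because the disorder is scalar, $i[H,\sigma_x]=-2\alpha\,\sigma_z\sin k_x$ in every sample. In Appendix C we deduce that, for all $W$ and $t$,

$$
\int_{\mathbf k_0}\sin k_{0x}\,Y_f(\mathbf k_0,t)=\frac{c_1}{2\alpha}\Big[\langle\!\langle\sigma_xf\,v_y(t)f\rangle\!\rangle-\langle\!\langle f^2j\rangle\!\rangle\Big]. \tag{14}
$$

The first term on the right averages to zero in time under either of two conditions:

1. The mean square displacement of a particle released from one site is $o(t^2)$.
2. The spectrum in the support of $f$ is almost surely pure point.

These conditions cover both diffusive metals and Anderson insulators. We prove the first for $\delta\le\delta_0$. At smaller $W$, the validity of one of them is a hypothesis. The time average of Eq. (14) then gives

$$
\boxed{\ \int_{\mathbf k_0}\sin k_{0x}\,Y_f(\mathbf k_0,\infty)=-\frac{c_1}{2\alpha}\,\langle\!\langle f^2j\rangle\!\rangle,\ } \tag{15}
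$$

with the limit taken after the momentum integral. The right side is a static quantity, the equilibrium spin current [13,14] of the selected states.

This current cannot vanish at all energies. For instance, take $f^2=\frac12[1+(E/E_*)^3]$ on the spectrum, with $E_*>W/2+4J$. Then

$$
\int_{\mathbf k_0}\sin k_{0x}\,Y_f(\mathbf k_0,\infty)=\frac{c_1t_0\lambda^2}{E_*^3}\neq0, \tag{16}
$$

with no further dependence on the disorder. Without ballistic transport, no disorder strength gives a complete transverse return for all momenta and energies.

The selected displacement can also be large. Let $E_b=\min H_0-W/2$ be the bottom of the spectrum, and let $f$ be nonzero at $E_b$ and vanish above $E_b+\epsilon$. Then

$$
\lim_{\epsilon\to0}\frac{\int_{\mathbf k_0}\sin k_{0x}\,Y_f(\mathbf k_0,\infty)}{\int_{\mathbf k_0}P_f(\mathbf k_0)}=-\frac{c_1}{4}\cos q,\qquad \tan q=\frac{\lambda}{\sqrt2\,t_0}. \tag{17}
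$$

For $a\ll\ell_{\rm SO}\ll\gamma$, this says that the mean of $k_{0x}\,y$ over detected particles is $-1/4$, whatever the value of $W$. These rare particles have $k_0\simeq1/\ell_{\rm SO}$. Their displacement is therefore of order $\ell_{\rm SO}$, far beyond the lattice scale.

Finally, Eq. (15) explains the threshold in Eq. (6). In the clean continuum model, the shell average of $j$ is $\tilde\alpha(E)/2$, which vanishes above the band crossing but not below it. Appendix A verifies that the ladder result obeys the continuum form of the sum rule energy by energy.

## VI. Conclusions

We have shown that the transverse return of the jittery QBE is not a general property of the disordered Rashba model. At strong disorder, the longitudinal return is complete, while the transverse motion stops at one quarter of its plateau value. More generally, the final transverse position is constrained by the equilibrium spin current, and it can be finite although the spin Hall conductivity vanishes. The return reported in Ref. [16] is recovered at weak disorder above the band crossing, where each energy shell carries no net spin current.

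Our exact statements concern time averages, and we have not studied the pointwise convergence of $\langle y(t)\rangle$. At intermediate disorder, the sum rule constrains the energy-resolved displacement but does not fix the unfiltered displacement at a given $k_0$. That value remains open.

## Appendix A: Ladder approximation

For a wide packet, integrating the velocity over time gives

$$
\langle y(\infty)\rangle\simeq\int\frac{dE}{2\pi}\,\big[G^A\,\tilde v_y\,G^R\big]_{\uparrow\uparrow}(\mathbf k_0,E). \tag{A1}
$$

The averaged Green's functions are $G^{R,A}=\sum_{\nu=\pm}\Pi_\nu g_\nu^{R,A}$, where $g_\nu^{R,A}=(E-E_\nu\pm i/2\tau)^{-1}$. The helicity projectors are $\Pi_\nu=\frac12[1+\nu(\sigma_x\sin\varphi-\sigma_y\cos\varphi)]$, with $\varphi$ the polar angle of $\mathbf k$.

We first recall the dressed vertex $\tilde v_y=k_y/m+\tilde\alpha\sigma_x$ [11,12]. For disorder of variance $u_0$, the Born rate is $1/\tau=\pi u_0\mathcal N(E)$, where $\mathcal N$ is the total density of states. At leading order, only intraband terms enter the ladder equation, with $g^A_\nu g^R_\nu\to2\pi\tau\,\delta(E-E_\nu)$. Hence $\tilde v_y=v_y+2\langle\Pi_\nu\tilde v_y\Pi_\nu\rangle_E$, where $\langle\cdots\rangle_E$ is the average over the energy shell.

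Since $\Pi_\nu\tilde v_y\Pi_\nu=(k/m+\nu\tilde\alpha)\sin\varphi\,\Pi_\nu$, the solution is

$$
\tilde\alpha=2\alpha+\langle\nu k\rangle_E/m=2\langle j\rangle_E, \tag{A2}
$$

where $j=\sigma_xk_y/m+\alpha$ in the continuum. The two circles of the shell have equal speeds, so their weights are proportional to their radii.

- For $E>0$, they have opposite helicities, and $\langle\nu k\rangle_E=k_+-k_-=-2m\alpha$. Thus $\tilde\alpha=0$.
- For $E<0$, both have $\nu=-1$, with $k_1+k_2=2m\alpha$ and $k_1k_2=-2mE$. Then $\langle\nu k\rangle_E=-(k_1^2+k_2^2)/(k_1+k_2)$, and $\tilde\alpha=-2E/m\alpha$.

At $\varphi=0$, only interband terms contribute to Eq. (A1):

$$
[G^A\sigma_xG^R]_{\uparrow\uparrow}=-\operatorname{Im}(g_+^Ag_-^R)\ \to\ -\frac{\pi}{2\alpha k_0}\sum_\nu\delta(E-E_\nu). \tag{A3}
$$

This gives Eq. (5). Inserting $E_-=k_0(k_0-2m\alpha)/2m$ gives Eq. (6).

For a general launch direction, the spin-dependent displacement per unit energy is $-(\tilde\alpha\cos\varphi/4\alpha k_0)\sum_\nu\delta(E-E_\nu)$. Multiplying by $k_{0x}$ and integrating with $d^2k_0/(2\pi)^2$ yields $-\mathcal N\tilde\alpha/8\alpha$. By Eq. (A2), this equals $-(1/2\alpha)(\mathcal N/2)\langle j\rangle_E$, in agreement with Eq. (15).

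## Appendix B: Strong-disorder expansion

Here we prove Eq. (7). We use $|\mathbf r|=|x|+|y|$ and, for spin matrices, the norm $\|M\|^2=\frac12\operatorname{tr}MM^\dagger$. Constants $C$ depend only on $s$ and $p$. The target error is $\Delta=(1+\eta/J)\delta^{3s}$.

### 1. Symmetry reduction

With $S_t=e^{-iHt}$, define

$$
K(\mathbf r,\mathbf r')=2\eta\int_0^\infty e^{-2\eta t}\,\overline{S_t(\mathbf 0,\mathbf r)^\dagger S_t(\mathbf 0,\mathbf r')}\,dt,\qquad \kappa=\tfrac12\operatorname{tr}\sigma_zK. \tag{B1}
$$

We expand $\langle y(t)\rangle$ as a sum over two initial sites and one final site. By unitarity and $\langle y(0)\rangle=0$, the final position may be measured from the midpoint of the two initial sites. Translating the final site to the origin then gives

$$
\langle y\rangle_\eta=-\frac12\sum_{\mathbf r,\mathbf r'}(y+y')\,c(\mathbf r'-\mathbf r)\,e^{ik_0(x'-x)}K_{\uparrow\uparrow}(\mathbf r,\mathbf r'). \tag{B2}
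$$

The ensemble is invariant under reflection in either axis or either diagonal, combined with the spin operation $\mathbf n\cdot\boldsymbol\sigma$, where $\mathbf n$ is the mirror normal. Each mirror preserves $\operatorname{tr}K$ and reverses $\kappa$. The mirror $y\to-y$ therefore removes $\operatorname{tr}K$ from Eq. (B2). The product of the two axial mirrors removes the cosine part of the exponential. Since the result is real,

$$
\langle y\rangle_\eta=\frac12\sum_{\mathbf r,\mathbf r'}(y+y')\,c(\mathbf r'-\mathbf r)\sin[k_0(x'-x)]\operatorname{Im}\kappa(\mathbf r,\mathbf r'). \tag{B3}
$$

Two selection rules apply. First, $\kappa=0$ if $\mathbf r$ and $\mathbf r'$ lie on a common mirror line through the origin.

Second, let $\mathcal T$ be time reversal. The antiunitary operator $(-1)^{x+y}\mathcal T$ maps $H[V]$ to $-H[-V]$, and hence $S_t[V]$ to $S_t[-V]$. Because $\rho$ is even, $\kappa=-(-1)^{|\mathbf r|+|\mathbf r'|}\kappa^*$. Thus $\operatorname{Im}\kappa=0$ when $|\mathbf r|+|\mathbf r'|$ is odd.

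Every site with $|\mathbf r|\le2$ lies on a mirror line, so only three classes of pairs remain:

- (a) $\max(|\mathbf r|,|\mathbf r'|)\ge3$;
- (b) $|\mathbf r|=|\mathbf r'|=2$ with $\mathbf r\ne\mathbf r'$;
- (c) $\mathbf r$ and $\mathbf r'$ are perpendicular unit vectors.

### 2. Average over the central site

Let $G=(H-\zeta)^{-1}$ with $\zeta=E+i\eta$. Plancherel's theorem gives

$$
K(\mathbf r,\mathbf r')=\frac\eta\pi\int dE\ \overline{G(\mathbf 0,\mathbf r)^\dagger G(\mathbf 0,\mathbf r')}. \tag{B4}
$$

For $|E|>W$ and $\delta\le1/16$, the Neumann series in $H_0$ gives $\|G(\mathbf 0,\mathbf r)\|\le4(8\delta)^{|\mathbf r|}/|E|$. These energies contribute at most $C(\eta/W)(8\delta)^{|\mathbf r|+|\mathbf r'|}$ to $K$. Their total contribution to classes (a)–(c) is at most $C\delta^2\eta/W\le C\Delta$. From now on, $|E|\le W$.

Let $G_\Lambda$ be the resolvent of $H$ restricted to a set of sites $\Lambda$. Time reversal gives $\sigma_yG_\Lambda(\mathbf r,\mathbf r)^T\sigma_y=G_\Lambda(\mathbf r,\mathbf r)$, so this block is a scalar. By the Schur formula, it equals $1/(V_{\mathbf r}-w)$, with $w$ independent of $V_{\mathbf r}$. For $\mathbf r'\neq\mathbf r$, the resolvent identity reads

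$$
G_\Lambda(\mathbf r,\mathbf r')=JG_\Lambda(\mathbf r,\mathbf r)\sum_{\mathbf e}U_{\mathbf e}\,G_{\Lambda\setminus\mathbf r}(\mathbf r+\mathbf e,\mathbf r'). \tag{B5}
$$

Consequently $G(\mathbf 0,\mathbf r)=g(\mathbf r)/(V_{\mathbf 0}-\zeta-\Sigma)$, where $g(\mathbf 0)=1$ and neither $g$ nor the scalar $\Sigma$ depends on $V_{\mathbf 0}$. The equation $G(H-\zeta)=1$ gives

$$
\Sigma=J\sum_{\mathbf e}g(-\mathbf e)U_{\mathbf e},\qquad g(\mathbf r)=u_{\mathbf r}\sum_{\mathbf e}g(\mathbf r-\mathbf e)U_{\mathbf e}\quad(\mathbf r\ne\mathbf 0), \tag{B6}
$$

where the variables $u_{\mathbf r}=J/(V_{\mathbf r}-\zeta)$ are independent.

Set $N=\sum_{\mathbf r}\|g(\mathbf r)\|^2\ge1$ and $\phi=g/\sqrt N$. The Ward identity $\eta GG^\dagger=\operatorname{Im}G$ implies $\operatorname{Im}(\zeta+\Sigma)=\eta N$. The average over $V_{\mathbf 0}$ can therefore be done exactly, and the remaining part of $K$ is

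$$
\int_{-W}^{W}dE\ \overline{\tilde\rho(\zeta+\Sigma)\,\phi(\mathbf r)^\dagger\phi(\mathbf r')},\qquad \tilde\rho(w)=\frac1\pi\int\frac{\rho(V)\operatorname{Im}w}{|V-w|^2}\,dV. \tag{B7}
$$

Note that $0\le\tilde\rho\le C/W$.

Let $d=\big||E|-W/2\big|$ be the distance to the nearest edge of the distribution. The assumptions on $p$ give

$$
|\rho(E+\xi)-\rho(E)|\le\frac CW\min\Big(1,\frac{|\xi|}d\Big),\qquad |\tilde\rho(E+w)-\rho(E)|\le\frac CW\Big(\frac{|w|}d\Big)^s. \tag{B8}
$$

The second bound follows from the first, because $\min(1,X)\le X^s$ and the Poisson kernel has a finite moment of order $s<1$.

### 3. Clusters of more than three sites

Since $\rho\le C/W$,

$$
\mu\equiv\sup_{w\in\mathbb C}\int\rho(V)\Big|\frac{J}{V-w}\Big|^sdV\le C\delta^s. \tag{B9}
$$

Choose $\delta_0\le1/16$ so that $4\mu\le\frac12$.

We use the standard fractional-moment iteration [18,19]. Let $M_n$ be the supremum of $\overline{\|JG_\Lambda(\mathbf r,\mathbf r')\|^s}$ over all $\Lambda$ and all $|\mathbf r-\mathbf r'|\ge n$. It is finite because $\eta>0$. Taking the $s$th power of Eq. (B5) and averaging first over $V_{\mathbf r}$ gives $M_n\le4\mu M_{n-1}$. Also $M_0\le\max(\mu,M_1)$, which forces $M_0\le\mu$. Since $\|\phi\|\le\min(1,\|g\|)$, we obtain

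$$
\overline{\|\phi(\mathbf r)\|}\le\overline{\|g(\mathbf r)\|^s}\le(4\mu)^{|\mathbf r|}. \tag{B10}
$$

There are at most $Cn^3$ pairs with $\max(|\mathbf r|,|\mathbf r'|)=n$, each with weight at most $n$ in Eq. (B3). Class (a) therefore contributes at most $C\sum_{n\ge3}n^4(4\mu)^n\le C\delta^{3s}$.

For class (b), Eq. (B6) and $\|\phi\|\le1$ give the deterministic bound

$$
\|\phi(\mathbf r)\|\le4\min(1,|u_{\mathbf r}|),\qquad \mathbf r\ne\mathbf 0. \tag{B11}
$$

Using Eq. (B6) once more,

$$
\|\phi(\mathbf r)\|\,\|\phi(\mathbf r')\|\le16\sum_{\mathbf e}|u_{\mathbf r}u_{\mathbf r-\mathbf e}u_{\mathbf r'}|.
$$

The three sites in each term are distinct, because $|\mathbf r-\mathbf e|$ is odd. The left side is at most $1$, so it is bounded by its own $s$th power. By independence, its average is at most $C\mu^3$. Class (b) thus also contributes at most $C\delta^{3s}$.

### 4. Three-site clusters

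Fix perpendicular unit vectors $\mathbf e$ and $\mathbf e'$. Write $u=u_{\mathbf e}$, $u'=u_{\mathbf e'}$, and

$$
A=\sqrt{1+|u|^2+|u'|^2},\qquad b=\min(1,|u|),\qquad b'=\min(1,|u'|).
$$

We compare $\phi$ with the normalized three-site vector $\hat\phi$. It takes the values $1/A$, $uU_{\mathbf e}/A$, and $u'U_{\mathbf e'}/A$ at $\mathbf 0$, $\mathbf e$, and $\mathbf e'$, and vanishes elsewhere.

Let $\beta$ be the sum of $|u_{\mathbf r}|$ over the ten other sites with $1\le|\mathbf r|\le2$, and let $Q=\sum_{|\mathbf r|\ge3}\|\phi(\mathbf r)\|$. Then $\beta$ is independent of $u$ and $u'$, and

$$
\overline{\beta^s}\le10\mu,\qquad \overline Q\le C\mu^3,\qquad \overline{bb'A^s}\le\sqrt3\,\overline{|uu'|^s}\le C\mu^2. \tag{B12}
$$

The last estimate uses $A\le\sqrt3\max(1,|u|)\max(1,|u'|)$.

Put $\phi_0=N^{-1/2}$. By Eqs. (B6) and (B11), $\phi(\mathbf e)=u(\phi_0U_{\mathbf e}+R)$ with $\|R\|\le4\beta$, and likewise at $\mathbf e'$. The $\ell^2$ distance between $\phi$ and $\phi_0A\hat\phi$ is therefore at most

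$$
4\beta(1+|u|+|u'|)+Q\le7A\beta+Q\equiv\varepsilon.
$$

Both $\phi$ and $\hat\phi$ are normalized, so $|\phi_0A-1|\le\varepsilon$. It follows that

$$
\phi(\mathbf e)-\hat\phi(\mathbf e)=\frac uA\big[(\phi_0A-1)U_{\mathbf e}+AR\big]
$$

has norm at most $2b\varepsilon$. By Eq. (B11), its norm is also at most $5b$. Hence

$$
\|\phi(\mathbf e)^\dagger\phi(\mathbf e')-\hat\phi(\mathbf e)^\dagger\hat\phi(\mathbf e')\|\le Cbb'\min(1,\varepsilon). \tag{B13}
$$

By Eq. (B12),

$$
\overline{bb'\min(1,\varepsilon)}\le7^s\,\overline{bb'A^s}\ \overline{\beta^s}+\overline Q\le C\mu^3. \tag{B14}
$$

We may thus replace $\phi$ by $\hat\phi$ in Eq. (B7) at a cost $C\delta^{3s}$.

Next we replace $\tilde\rho(\zeta+\Sigma)$ by $\rho(E)$. The event $\varepsilon>\frac12$ costs at most $C\delta^{3s}$, again by Eq. (B14). On its complement, $\phi_0\ge1/(2A)$, so $|\Sigma|\le4J/\phi_0\le8JA$. Equation (B8) then bounds the cost by

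$$
\frac CW\int_{-W}^WdE\,\Big(\frac{\eta+J}{d}\Big)^s\,\overline{bb'A^s}\le C\Delta.
$$

We conclude that

$$
K(\mathbf e,\mathbf e')=U_{\mathbf e}^\dagger U_{\mathbf e'}\,I+O(\Delta),\qquad I=\int dE\,\rho(E)\,\overline{u^*u'/A^2}. \tag{B15}
$$

The number $I$ is real, since $u$ and $u'$ are exchangeable.

For $\mathbf e=n_x\hat x$ and $\mathbf e'=n_y\hat y$ with $n_x,n_y=\pm1$, Eq. (2) gives $\frac12\operatorname{tr}\sigma_zU_{\mathbf e}^\dagger U_{\mathbf e'}=in_xn_y\sin^2\theta$. The weight of this pair in Eq. (B3) is $-\frac12n_xn_yc_2\sin k_0$. Exchanging $\mathbf e$ and $\mathbf e'$ reverses both signs. All eight ordered pairs therefore contribute equally, and

$$
\langle y\rangle_\eta=-4c_2\sin k_0\,\sin^2\theta\ I+O(\Delta). \tag{B16}
$$

### 5. Evaluation of the integral

Set $\xi=V_{\mathbf e}-E$, $\xi'=V_{\mathbf e'}-E$, and $\Omega^2=J^2+\eta^2$. Then

$$
\operatorname{Re}\frac{u^*u'}{A^2}=J^2\,\frac{\xi\xi'+\eta^2}{D},\qquad D=(\xi^2+\Omega^2)(\xi'^2+\Omega^2)-J^4, \tag{B17}
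$$

and $D\ge(\xi^2+\eta^2)(\xi'^2+\eta^2)$.

The term $\xi\xi'/D$ is odd in each variable, so its average involves only $\rho_o(\xi)=\frac12[\rho(E+\xi)-\rho(E-\xi)]$. Replacing this term by $1/\xi\xi'$ gives exactly $h(E)^2$. To bound the error, we use

$$
0\le1-\frac{\xi^2\xi'^2}{D}\le\frac{\Omega^2}{\xi^2+\Omega^2}+\frac{\Omega^2}{\xi'^2+\Omega^2}.
$$

Equation (B8) and the compact support of $\rho$ give

$$
\int\frac{|\rho_o|}{|\xi|}\,d\xi\le\frac CW\Big(1+\ln\frac Wd\Big),\qquad \int\frac{|\rho_o|}{|\xi|}\,\frac{\Omega^2\,d\xi}{\xi^2+\Omega^2}\le\frac CW\Big(\frac\Omega d\Big)^s.
$$

Their product is integrable in $E$. The resulting error in $I$ is at most $C\delta^2(\Omega/W)^s\le C\Delta$.

In the term $\eta^2/D$, we replace $\rho(E+\xi)\rho(E+\xi')$ by $\rho(E)^2$. By Eq. (B8) and the lower bound on $D$, the error at fixed $E$ is at most $CW^{-2}(\eta/d)^s$. This also contributes at most $C\Delta$ to $I$. Expanding $1/D$ in powers of $J^4$ and integrating term by term gives

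$$
\iint\frac{\eta^2\,d\xi\,d\xi'}{D}=\frac{\pi^2\eta^2}{\Omega^2}\sum_{n\ge0}\binom{2n}{n}^2\Big(\frac{J^2}{4\Omega^2}\Big)^{2n}=\pi^2\Phi. \tag{B18}
$$

After rescaling $\xi$ and $\xi'$ by $\eta$, the integrand becomes $[(1+\xi^2)(1+\xi'^2)+(J/\eta)^2(2+\xi^2+\xi'^2)]^{-1}$. This proves the monotonicity and the limits of $\Phi$ stated in Sec. IV.

Finally, $F(w)=\int\rho(V)\,dV/(V-w)$ is analytic in the upper half-plane and decays as $1/w$. Its boundary value $h+i\pi\rho$ has at most logarithmic singularities. Closing the contour gives $\int(h+i\pi\rho)^3dE=0$, whose imaginary part is $\int\rho h^2=(\pi^2/3)\int\rho^3$. Therefore

$$
I=\pi^2J^2\Big[\frac13+\Phi\Big]\int\rho^3\,dV+O(\Delta). \tag{B19}
$$

Inserting this into Eq. (B16) and using $4J^2\sin^2\theta=\alpha^2$ proves Eq. (7).

## Appendix C: Long-time limits and sum rule

We use the standard trace per site for covariant operators, meaning those that translate together with the potential [22]. The trace $\langle\!\langle\cdot\rangle\!\rangle$ is cyclic on bounded covariant operators. The norm $\|B\|_2^2=\langle\!\langle BB^\dagger\rangle\!\rangle$ defines a Hilbert space on which Heisenberg evolution is a unitary group $e^{it\mathcal L}$, with $\mathcal L=[H,\cdot\,]$. For covariant $B$,

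$$
\overline{\langle\psi_0|B|\psi_0\rangle}=\sum_{\mathbf r}c(\mathbf r)\,e^{i\mathbf k_0\cdot\mathbf r}\,\overline{B_{\uparrow\uparrow}(\mathbf 0,\mathbf r)}. \tag{C1}
$$

This expression is continuous in $\|B\|_2$, because $c$ is square summable.

### 1. Existence of the limits at strong disorder

The operator $y(t)-y=\int_0^tv_y(t')\,dt'$ is bounded and covariant. Its squared norm is the mean square displacement $\sum_{\mathbf r}y^2\,\overline{\|S_t(\mathbf 0,\mathbf r)\|^2}$. If $m_v$ is the spectral measure of $v_y$ for $\mathcal L$, the time average of this quantity is

$$
\int\frac{2\,dm_v(\omega)}{\omega^2+4\eta^2}=\frac12\sum_{\mathbf r}y^2\operatorname{tr}K(\mathbf r,\mathbf r). \tag{C2}
$$

For $\delta\le\delta_0$, the right side stays bounded as $\eta\to0$, by Eqs. (B7) and (B10) and the estimate below Eq. (B4). Hence $\int\omega^{-2}dm_v<\infty$, and $v_y=i\mathcal LZ$ for some $Z$ orthogonal to the kernel of $\mathcal L$.

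It follows that $y(t)-y=Z(t)-Z$ is bounded in norm, which proves condition 1 of Sec. V. By the mean ergodic theorem, its time average converges to $-Z$, both forward and backward in time. The same argument applies to $x$, so both limits in Eq. (9) exist.

The mirror $x\to-x$ combined with $\mathcal T$ preserves the ensemble and, up to a phase, the initial state. Thus $\langle x(-t)\rangle=-\langle x(t)\rangle$ [6,16]. Since the forward and backward averages agree, $\langle x(\infty)\rangle=0$.

### 2. Sum rule

Now let $W$ be arbitrary and define

$$
B_t=f\,y(t)\,f-\tfrac12\{f^2,y\}=f\,[y(t)-y]\,f+\tfrac12\big[[f,y],f\big]. \tag{C3}
$$

This operator is covariant. It is also bounded, because $f(H)$ is a Fourier integral of $e^{iHt}$ with rapidly decaying weight, while $[e^{iHt},y]$ grows at most linearly in $t$.

The term $\frac12\{f^2,y\}$ has zero averaged expectation in $\psi_0$. Indeed, its double sum over sites is odd under $(\mathbf r,\mathbf r')\to(-\mathbf r',-\mathbf r)$. Hence $Y_f=\overline{\langle\psi_0|B_t|\psi_0\rangle}$.

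Integrating Eq. (C1) against $\sin k_{0x}$ selects $\mathbf r=\pm\hat x$. The mirror $y\to-y$ fixes these sites and reverses $B_t$, so $\overline{\operatorname{tr}B_t(\mathbf 0,\pm\hat x)}=0$. Using $i[H,\sigma_x]=-2\alpha\sigma_z\sin k_x$ and cyclicity, we obtain

$$
\int_{\mathbf k_0}\sin k_{0x}\,Y_f=c_1\langle\!\langle\sigma_z\sin k_x\,B_t\rangle\!\rangle=\frac{c_1}{2\alpha}\langle\!\langle\sigma_x\,i[H,B_t]\rangle\!\rangle. \tag{C4}
$$

Since $i[H,B_t]=f\,v_y(t)f-\frac12\{f^2,v_y\}$, this is Eq. (14).

It remains to show that the velocity term averages to zero. The time average of $v_y(t)$ equals $2\eta$ times that of $y(t)-y$. Under condition 1, $\|y(t)-y\|_2=o(t)$, so this tends to zero.

Under condition 2, we use the argument of Ref. [23]. Between eigenvectors of different energies, the matrix elements of $v_y(t)$ average to zero. Between eigenvectors of equal energy, those of $i[H,y_L]$ vanish, where $y_L=\max(-L,\min(y,L))$. As $L\to\infty$, $i[H,y_L]\to v_y$ strongly, so those of $v_y$ vanish too. The time average of $fv_y(t)f$ is uniformly bounded, and it therefore tends weakly to zero in almost every sample. Dominated convergence completes the proof of Eq. (15).

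### 3. Two filters

The odd moments of $V$ vanish and $H_0$ has no on-site term, so $\overline{H^3}=H_0^3+2\overline{V^2}H_0$. Brillouin-zone integration of Eqs. (1) and (13) gives $\langle\!\langle j\rangle\!\rangle=\langle\!\langle H_0j\rangle\!\rangle=0$ and

$$
\langle\!\langle H_0^3j\rangle\!\rangle=-18\lambda t_0(t_0^2+\lambda^2)+2\lambda t_0(9t_0^2+5\lambda^2)=-8t_0\lambda^3. \tag{C5}
$$

The two terms come from the scalar and $\sigma_x$ parts of $j$, respectively. Substitution in Eq. (15) gives Eq. (16).

For Eq. (17), note that $\int_{\mathbf k_0}P_f=\langle\!\langle f^2\rangle\!\rangle$. This is positive, because $E_b$ belongs to the spectrum: arbitrarily large regions with $V$ arbitrarily close to $-W/2$ occur almost surely.

The operator $\overline{f^2}/\langle\!\langle f^2\rangle\!\rangle$ is translation invariant, so it defines a normalized positive spin density matrix on the Brillouin zone. Since $V\ge-W/2$, the mean of $H_0$ in this state is at most $\min H_0+\epsilon$. As $\epsilon\to0$, the state therefore concentrates on the minima of the lower band,

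$$
E_-(\mathbf k)=-2t_0(\cos k_x+\cos k_y)-2\lambda\sqrt{2-\cos^2k_x-\cos^2k_y}.
$$

At fixed $\cos k_x+\cos k_y$, this is smallest when the two cosines are equal. The minima are thus $\mathbf k=(\pm q,\pm q)$, with $\tan q=\lambda/(\sqrt2\,t_0)$. At each of them, the lower-band expectation of $j$ is

$$
-\sqrt2\,t_0\sin q+2\lambda\cos q=\lambda\cos q.
$$

Hence $\langle\!\langle f^2j\rangle\!\rangle/\langle\!\langle f^2\rangle\!\rangle\to\lambda\cos q$, and Eq. (15) gives Eq. (17).
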